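\documentclass[11pt]{article}
\usepackage{amssymb,mathtools,amsthm,enumerate,parskip,geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Nat}{\mathbb{N}}
\newcommand{\Int}{\mathbb{Z}}
\newcommand{\restr}{{\upharpoonright}}
\newcommand{\ml}{Martin-L\"of }
\newcommand{\lce}{left-c.e.\ }

\title{The exact redundancy in computations between\\ halting probabilities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The halting probabilities of universal prefix-free machines, known as omega numbers, all
compute each other. Such a computation has redundancy $g$ if it obtains $n$ bits of one
number from $n+g(n)$ bits of the other. Barmpalias and Lewis-Pye showed that redundancy
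$\epsilon\log n$ suffices for all pairs of omega numbers exactly when $\epsilon>1$. Later
work extended this threshold to monotone computable $g$, for the computation of arbitrary
\lce reals. These results concern the worst case.

We determine, for every pair of omega numbers and every computable $g$, whether the first
number computes the second with redundancy $g$. The answer is given by the convergence of a
single series. It follows that if $\sum_n2^{-g(n)}$ diverges then, for every omega number
$\Omega$, neither of $\Omega$ and $\Omega+1/3$ computes the other with redundancy $g$. If
$g$ is also nondecreasing, then one additional oracle bit gives a strictly weaker
reducibility on the omega numbers. We also show that an omega number $\beta$ computes an
omega number $\alpha$ with constant redundancy if and only if $\beta=a\alpha+b$ for dyadic
rationals $a>0$ and $b$.
\end{abstract}

\section{Introduction}
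Suppose that two universal prefix-free machines are run side by side on all programs, and
that for each machine we keep a running total of the probability that it halts. We are told
some digits of the final total of the first machine. We can then wait until its running
total shows these digits, and read off the current digits of the second total. How many of
those can be trusted? The final totals are the \emph{omega numbers} of Chaitin \cite{Ch}. By
Solovay \cite{So}, Calude, Hertling, Khoussainov and Wang \cite{CHKW} and Ku\v{c}era and
Slaman \cite{KS}, they are exactly the \ml random reals in $(0,1)$ which are left-c.e.,
that is, limits of computable increasing sequences of rationals. Any two of them compute
each other, and our question is about the cost of the computation.

\begin{defi}[Redundancy \cite{BL}]
Let $g:\Nat\to\Nat$. A real $\beta$ computes a real $\alpha$ with redundancy $g$ if some
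oracle machine, on each input $n$, outputs the first $n$ bits of $\alpha$ after reading at
most the first $n+g(n)$ bits of $\beta$.
\end{defi}

Omega numbers are known to differ under strong reducibilities. Figueira, Stephan and Wu
\cite{FSW} found two with incomparable truth-table degrees. Stephan (see
\cite[Section 6]{BDG}) showed that no omega number computes all the others with constant
redundancy, which is the computable Lipschitz reducibility of \cite{DHL}. Barmpalias and
Lewis-Pye \cite{BL} proved that redundancy $\epsilon\log n$ suffices for all pairs when
$\epsilon>1$, whereas every omega number fails to compute some other one with redundancy
$\log n$. Their upper bound holds for each computable $g$ with $\sum_n2^{-g(n)}<\infty$.
They asked whether this condition is necessary, and showed that their method does not decide
the question even for nondecreasing $g$.

Subsequent work has dealt with arbitrary \lce reals. Let $g$ be computable and nondecreasing,
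with $\sum_n2^{-g(n)}=\infty$. Barmpalias, Fang and Lewis-Pye \cite{BFL}, extending Yu and
Ding \cite{YD}, constructed two \lce reals such that no \lce real computes both with
redundancy $g+O(1)$. Fang and Merkle \cite{FM} constructed a \lce real which no omega number
computes with redundancy $g$. The reals built in these papers are not required to be random.
Moreover, each of the lower bounds above produces one difficult instance, and does not
say which instances are difficult.

Our main result decides every instance among the omega numbers. We write $\alpha(n)$ for the
$n$th bit of $\alpha$, $\alpha\restr n$ for the rational $2^{-n}\lfloor 2^n\alpha\rfloor$,
and $\|x\|$ for the distance from $x$ to the nearest integer. An \emph{approximation} to a
real is a computable strictly increasing sequence of rationals converging to it.

\begin{thm}\label{main}
Let $\alpha,\beta$ be omega numbers with approximations $(\alpha_s),(\beta_s)$, and let
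$s(n)$ be the least $s$ with $\alpha_s\ge\alpha\restr n$. Let $g$ be computable, with
$n+g(n)$ nondecreasing. Then $\beta$ computes $\alpha$ with redundancy $g$ if and only if
\begin{equation}\label{series}
\sum_{n:\ \alpha(n)=1}2^{-g(n)}\cdot\big\|2^{n+g(n)}\beta_{s(n)}\big\|<\infty .
\end{equation}
\end{thm}

The assumption on $n+g(n)$ is only a normalisation (see \eqref{star} below), and $g$ itself
need not be monotone. The meaning of \eqref{series} is as follows. At stage $s(n)$ the first
$n$ bits of $\alpha$ change for the last time. The oracle can report this only by passing a
multiple of $2^{-n-g(n)}$, and the $n$th term measures how far it is from such a multiple.
The theorem says that these discrepancies can be repaired exactly when they are summable.

The series \eqref{series} is a weighted form of $\sum_n2^{-g(n)}$. Making the weights
constant answers the question from \cite{BL} for all computable $g$, with one witness that
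works for every $g$ and in both directions.

\begin{coro}\label{third}
For every computable $g$ and every omega number $\Omega$, the following are equivalent:
\begin{enumerate}[(a)]
\item $\sum_n2^{-g(n)}<\infty$;
\item any two omega numbers compute each other with redundancy $g$;
\item $\Omega$ computes $\Omega+1/3$ with redundancy $g$;
\item $\Omega+1/3$ computes $\Omega$ with redundancy $g$.
\end{enumerate}
\end{coro}

The main theorem of \cite{BL} follows by taking $g(n)=\lfloor\epsilon\log n\rfloor$ with
$\epsilon$ rational. Theorem \ref{main} also describes what happens below the threshold,
where it tells us precisely when one bound can be traded for another.

\begin{thm}\label{hier}
Let $f,g$ be computable and nondecreasing, and let $\alpha$ be an omega number. The
following are equivalent:
\begin{enumerate}[(a)]
\item every omega number which computes $\alpha$ with redundancy $g$ also does so with
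redundancy $f$;
\item $\sum_{n:\ f(n)<g(n)}2^{-f(n)}<\infty$.
\end{enumerate}
\end{thm}

In particular, if $\sum_n2^{-f(n)}=\infty$ then some omega number computes $\alpha$ with
redundancy $f+1$ but not with redundancy $f$. At the bottom of this hierarchy, the only
computations are those explained by arithmetic.

\begin{thm}\label{rigid}
Let $\alpha,\beta$ be omega numbers and $c\in\Nat$. Then $\beta$ computes $\alpha$ with
constant redundancy $c$ if and only if $\beta=m2^{-c}\alpha+b$ for some positive integer $m$
and some dyadic rational $b$.
\end{thm}

So two omega numbers compute each other with constant redundancy exactly when their binary
expansions agree up to a shift and finitely many changes.

We add two results with direct proofs. The first drops all effectivity assumptions on $g$.
Let $r_\alpha(n)=\lceil-\log\|2^n\alpha\|\rceil$. Up to an additive constant, this is the
length of the run of equal bits of $\alpha$ which starts at position $n+1$.

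\begin{thm}\label{runs}
Let $\alpha$ be an omega number and let $g:\Nat\to\Nat$ be any function. Every omega number
computes $\alpha$ with redundancy $g+O(1)$ if and only if $r_\alpha\le g+O(1)$.
\end{thm}

The second shows that, at redundancy $\log n$, the pair of reals in \cite{BFL} can be taken
to be omega numbers, one of which is given in advance.

\begin{thm}\label{pair}
There is a computable real $\delta$ such that, for every omega number $\alpha$, no \lce real
computes both $\alpha$ and $\alpha+\delta$ with redundancy $\log n+O(1)$.
\end{thm}

Two ideas come from \cite{BL}: repairing a computation by means of a Solovay test, and
adding a computable real so that a carry reveals an unread bit of the oracle. We also rely on
the limit theorem of \cite{BLd}. The new ingredients are the estimate in Lemma \ref{jumps},
which makes \eqref{series} independent of the approximations, and a reduction whose errors
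are bounded by the terms of \eqref{series}. Section \ref{prelim} collects the tools, and
Section \ref{proofs} contains the proofs.

\section{Preliminaries}\label{prelim}
For background we refer to \cite{DH}. Logarithms have base 2, and bit positions start at 1.
We identify $x\restr n$ with the string of the first $n$ bits of $x$. The integer part of a
real is finite information which plays no role, so we call every \ml random \lce real an
omega number. Omega numbers are closed under multiplication by positive rationals and, by
Demuth \cite{De}, under the addition of \lce reals.

Given a computable $g$, let
\begin{equation}\label{star}
g^*(n)=\min_{m\ge n}\big(m+g(m)\big)-n .
\end{equation}
Then $g^*$ is computable and $n+g^*(n)$ is nondecreasing. Since $\alpha\restr m$ determines
$\alpha\restr n$ for $m\geq n$, redundancy $g$ and redundancy $g^*$ define the same relation.
Also $2^{-g(n)}\le2^{-g^*(n)}\le\sum_{m\ge n}2^{n-m-g(m)}$, so $\sum_n2^{-g(n)}$ and
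$\sum_n2^{-g^*(n)}$ converge or diverge together.

A \emph{Solovay test} is a c.e.\ family of rational intervals $J_i$ with
$\sum_i|J_i|<\infty$. A \ml random real lies in $J_i$ for only finitely many $i$. We also use
the standard weighted form. If $w_i\ge0$ are rationals, computable from $i$, then
\begin{equation}\label{weighted}
\sum_iw_i|J_i|<\infty\quad\Longrightarrow\quad
\sum_{i:\ x\in J_i}w_i<\infty\ \text{ for every \ml random $x$.}
\end{equation}
Indeed, by Markov's inequality the set where the sum on the right exceeds $2^k$ has measure
$O(2^{-k})$, and apart from rational points it is effectively open, uniformly in $k$.

\begin{lem}[Limit theorem, Barmpalias and Lewis-Pye \cite{BLd}]\label{limit}
For any omega numbers $\alpha,\beta$ there is a real $\lambda>0$ such that
$\lim_s(\beta-\beta_s)/(\alpha-\alpha_s)=\lambda$ for all approximations
$(\alpha_s),(\beta_s)$ to $\alpha,\beta$.
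\end{lem}

Every approximation $(\alpha_s)$ to an omega number $\alpha$ satisfies
\begin{equation}\label{slow}
\lim_s\frac{\alpha-\alpha_{s+1}}{\alpha-\alpha_s}=1
\qquad\text{and}\qquad
\alpha-\alpha_{s+1}>2^{-s}\ \text{ for almost all $s$.}
\end{equation}
The first statement is Lemma \ref{limit} with $\beta=\alpha$. The second holds because the
intervals $[\alpha_{s+1},\alpha_{s+1}+2^{-s}]$ form a Solovay test.

The next two lemmas are standard properties of random reals.

\begin{lem}[Thinning]\label{thin}
If $x$ is \ml random and $(w_n)$ is a computable sequence of rationals in $[0,1]$ with
$\sum_nw_n=\infty$, then $\sum_{n:\,x(n)=1}w_n=\infty$.
\end{lem}
\begin{proof}
For each integer $B$, the sequences $y$ with $\sum_nw_ny(n)\le B$ form a $\Pi^0_1$ class. By
Markov's inequality its measure is at most $e^B\prod_n(1+e^{-w_n})/2=0$, so it does not
contain $x$.
\end{proof}

\begin{lem}[Prediction]\label{predict}
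Let $x$ be \ml random. Suppose that an algorithm halts on every prefix $x\restr m$, and
either passes or names a string of two bits. If for almost all $m$ it does not name
$x(m+1)x(m+2)$, then it passes for almost all $m$.
\end{lem}
\begin{proof}
Suppose not, and start at a position beyond the exceptions. Whenever a string is named and no
bet is pending, divide the capital equally between the three other strings of two bits. This
partial computable martingale is defined along $x$, and there it multiplies its capital by
$4/3$ infinitely often. This is impossible for a \ml random real.
\end{proof}

Finally we need an effective form of L\'evy's conditional Borel--Cantelli lemma, proved by
the usual stopping argument (see \cite[Section 12.15]{Wi}). The \emph{level} $\ell(p)$ of a
dyadic rational $p\in(0,1)$ is the least $n$ with $p\in2^{-n}\Int$. Let
$C(p)=[p,p+2^{-\ell(p)})$. For an irrational $\alpha\in(0,1)$ put
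\[
p_n=\alpha\restr(n-1)+2^{-n}.
\]
Then $p_n$ has level $n$. We have $\alpha(n)=1$ if and only if $p_n<\alpha$, and in this case
$p_n=\alpha\restr n$ and $\alpha\in C(p_n)$.

\begin{lem}[Conditional Borel--Cantelli]\label{levy}
Let $J$ be a partial computable function which maps dyadic rationals $p\in(0,1)$ to rational
intervals, possibly empty, with $|J(p)|\le2^{-\ell(p)}$. Suppose that $J(p_n)$ is defined
whenever $\alpha(n)=1$, and that
\[
\sum_{n:\ \alpha(n)=1}2^n|J(p_n)|<\infty .
\]
Then for each \ml random real $x$ there are only finitely many $n$ such that $J(p_n)$ is
defined and contains $x$.
\end{lem}
\begin{proof}
Let the integer $B$ bound the sum. Call $q$ an \emph{ancestor} of $p$ if $\ell(q)<\ell(p)$
and $p\in C(q)$. Let $E$ be the c.e.\ set of all $p$ such that $J$ is defined on $p$ and on
its ancestors, and the sum of $2^{\ell(q)}|J(q)|$ over the ancestors $q$ of $p$ is at most
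$B$. The ancestors of $p_n$ are the $p_k$ with $k<n$ and $\alpha(k)=1$. So $p_n\in E$
whenever $J(p_n)$ is defined.

Fix $y\in[0,1)$. Of any two distinct points $p\in E$ with $y\in C(p)$, one is an ancestor of
the other. Hence
\[
\sum_{p\in E:\ y\in C(p)}2^{\ell(p)}|J(p)|\le B+1 .
\]
Integration over $y$ gives $\sum_{p\in E}|J(p)|\le B+1$. So $(J(p))_{p\in E}$ is a Solovay
test.
\end{proof}

\section{Exact bounds on the oracle use in computations between omega numbers}\label{proofs}
We prove Theorem \ref{main} in Section \ref{secmain} and apply it in Sections \ref{seccomp}
and \ref{secconst}. Theorems \ref{runs} and \ref{pair} are proved in Sections \ref{secruns}
and \ref{secpair}.

\subsection{Proof of Theorem \ref{main}}\label{secmain}
Fix $\alpha,\beta$, their approximations and $g$ as in the statement. After subtracting an
integer and discarding finitely many stages, we may assume that $0<\alpha_0<\alpha<1$. Put
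\[
h(n)=n+g(n),\qquad L_n=2^{-h(n)},\qquad G_n=L_n\Int,
\]
and let $d_n(x)$ be the distance from $x$ to $G_n$. The $n$th term of \eqref{series} is
$2^nd_n(\beta_{s(n)})$. Note that $s(n)\to\infty$. In sums over $n$ we omit the finitely many
terms which may be undefined.

A single step of $(\beta_s)$ can be much longer than $L_n$. We first show that the steps
taken at the stages $s(n)$ are nevertheless negligible.

\begin{lem}[Summable jumps]\label{jumps}
For any approximations to $\alpha$ and $\beta$ we have
\[
\sum_{n:\ \alpha(n)=1}2^n\big(\beta_{s(n)}-\beta_{s(n)-1}\big)<\infty .
\]
\end{lem}
\begin{proof}
For $s\ge1$ let $q_s$ be the dyadic rational of least level in $(\alpha_{s-1},\alpha_s]$. It
is unique, since between two points of the same level there is one of lower level. Give the
interval $C(q_s)$ the weight $w_s=2^{\ell(q_s)}(\beta_s-\beta_{s-1})$. Then
$\sum_sw_s|C(q_s)|=\beta-\beta_0$, so by \eqref{weighted},
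\begin{equation}\label{ws}
\sum_{s:\ \alpha\in C(q_s)}w_s<\infty .
\end{equation}
Let $\alpha(n)=1$ and $s=s(n)>0$, so that $\alpha\restr n$ is a point of level $n$ in
$(\alpha_{s-1},\alpha_s]$. Suppose that $q_s\neq\alpha\restr n$. Then $\ell(q_s)<n$, and
since $q_s<\alpha$ we have $q_s\le\alpha\restr(n-1)=\alpha\restr n-2^{-n}$. Therefore
\[
\alpha_s-\alpha_{s-1}>2^{-n}>\alpha-\alpha_s .
\]
By \eqref{slow} this happens for only finitely many $s$, hence for only finitely many $n$.
For the remaining $n$ with $\alpha(n)=1$ we have $q_{s(n)}=\alpha\restr n$. The corresponding
stages $s(n)$ are therefore distinct, and the $n$th term of our series is the term $w_{s(n)}$
of \eqref{ws}.
\end{proof}

A \emph{transfer map} is a nondecreasing function $F$ on $[\alpha_{s_0},\alpha)$ with
$F(\alpha_{s_i})=\beta_{s_i}$ for all $i$, where $(s_i)$ is some computable increasing
sequence of stages.

\begin{lem}[Transfer]\label{transfer}
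For any transfer map $F$, condition \eqref{series} is equivalent to
\begin{equation}\label{seriesF}
\sum_{n:\ \alpha(n)=1}2^nd_n\big(F(\alpha\restr n)\big)<\infty .
\end{equation}
\end{lem}
\begin{proof}
If $\alpha_{s_i}<\alpha\restr n\le\alpha_{s_{i+1}}$, then both $\beta_{s(n)}$ and
$F(\alpha\restr n)$ lie in $[\beta_{s_i},\beta_{s_{i+1}}]$. Lemma \ref{jumps}, applied to the
approximations $(\alpha_{s_i})$ and $(\beta_{s_i})$, shows that the sum of
$2^n|F(\alpha\restr n)-\beta_{s(n)}|$ over the $n$ with $\alpha(n)=1$ is finite. Since
$|d_n(x)-d_n(y)|\le|x-y|$, the lemma follows.
\end{proof}

For the construction of the reduction we choose a transfer map with bounded slopes. The
selection of stages is as in Downey, Hirschfeldt and Nies \cite{DHN}, and the view of Solovay
reductions as Lipschitz functions is developed in \cite{KMMS}.

\begin{lem}[Sufficiency of the criterion]\label{suff}
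If \eqref{series} holds, then $\beta$ computes $\alpha$ with redundancy $g$.
\end{lem}
\begin{proof}
By Lemma \ref{limit} there are an integer $M\ge2$ and a stage $s_0$ such that
$(\beta-\beta_s)/(\alpha-\alpha_s)\in(1/M,M)$ for all $s\ge s_0$. Given $s_i$, let $s_{i+1}$
be the least $t>s_i$ with $(\beta_t-\beta_{s_i})/(\alpha_t-\alpha_{s_i})\in(1/M,M)$. Such a
$t$ exists, since this ratio converges to a point of $(1/M,M)$ as $t\to\infty$. Let $F$ be
the piecewise linear function through the points $(\alpha_{s_i},\beta_{s_i})$. It is a
transfer map, so \eqref{seriesF} holds. It maps $[\alpha_{s_0},\alpha)$ onto
$[\beta_{s_0},\beta)$ with slopes in $(1/M,M)$. On rational arguments, $F$ and $F^{-1}$ are
partial computable with rational values. Put $\theta=1/(2M)$.

Let $n$ be large, and suppose that we know $\alpha\restr(n-1)$, and hence $p_n$. We read
$u=\beta\restr h(n)$, which lies in $[\beta_{s_0},\beta)$, and apply the following rule:
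\begin{equation}\label{rule}
\text{guess that $\alpha(n)=1$ if and only if $F^{-1}(u)\ge p_n-\theta L_n$.}
\end{equation}
It suffices to show that only finitely many guesses are wrong. For then we can start from a
fixed prefix of $\alpha$ and compute the remaining bits in turn. As $h$ is nondecreasing, the
computation of $\alpha\restr n$ reads only $\beta\restr h(n)$.

\emph{Wrong guesses of 1.} We define $J_1(p)$ for $p$ of level $n$. If
$p-\theta L_n<\alpha_{s_0}$, it is empty. Otherwise we search for
$v\in G_n\cap[\beta_{s_0},\beta)$ with
\[
p-\theta L_n\le F^{-1}(v)<p,
\]
and on finding it we set $J_1(p)=[F^{-1}(v),p]$. There is at most one such $v$, because the
preimages of distinct points of $G_n$ are more than $L_n/M$ apart. If we see that $p<\alpha$,
then we can compute $F(p)$ and decide whether $v$ exists. If it does not, we let $J_1(p)$ be
empty. Thus $J_1$ is partial computable, it is defined on all $p<\alpha$, and
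$|J_1(p)|\le2^{-n}$.

If $p<\alpha$ and $J_1(p)\ne\emptyset$, then $0<F(p)-v\le M\theta L_n=L_n/2$. So
\[
d_n(F(p))=F(p)-v\ge|J_1(p)|/M .
\]
By \eqref{seriesF}, Lemma \ref{levy} applies to $J_1$. Now suppose that $n$ is large and
\eqref{rule} wrongly guesses 1. Then $p_n-\theta L_n\le F^{-1}(u)<\alpha<p_n$. So the search
for $p_n$ finds $v=u$, and $\alpha\in J_1(p_n)$. Since $\alpha$ is random, this happens only
finitely often.

\emph{Wrong guesses of 0.} We define $J_2(p)$ for $p<\alpha$ of level $n$. If
$p<\alpha_{s_0}$, it is empty. Otherwise let $v=F(p)\restr h(n)$, and put
\[
J_2(p)=\begin{cases}[F(p),\,v+L_n]&\text{if }F(p)-v\ge\theta L_n/M,\\
\emptyset&\text{otherwise.}\end{cases}
\]
Then $J_2$ is partial computable and $|J_2(p)|\le L_n\le2^{-n}$. If $J_2(p)\neq\emptyset$,
then
\[
d_n(F(p))=\min\big\{F(p)-v,\ |J_2(p)|\big\}\ge\frac{\theta}{M}\,|J_2(p)| .
\]
So Lemma \ref{levy} applies to $J_2$ as well. Suppose that $n$ is large and \eqref{rule}
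wrongly guesses 0. Then $F^{-1}(u)+\theta L_n<p_n<\alpha$, and therefore
\[
u+\theta L_n/M<F(p_n)<\beta<u+L_n .
\]
Hence $v=u$ in the definition of $J_2(p_n)$, and $\beta\in J_2(p_n)$. Since $\beta$ is
random, this too happens only finitely often.
\end{proof}

\begin{lem}[Necessity of the criterion]\label{nec}
If $\beta$ computes $\alpha$ with redundancy $g$, then \eqref{series} holds.
\end{lem}
\begin{proof}
There is a partial computable $\varphi$ with $\varphi(n,\beta\restr h(n))=\alpha\restr n$ for
all $n$. Each prefix of $\alpha_s$ and of $\beta_s$ eventually takes its final value. So we
can compute an increasing sequence of stages $(s_i)$ such that
\begin{equation}\label{sync}
\varphi\big(n,\beta_{s_i}\restr h(n)\big)=\alpha_{s_i}\restr n\qquad\text{for all }n\le i .
\end{equation}
Let $n$ be large with $\alpha(n)=1$, and let $i$ satisfy
$\alpha_{s_i}<\alpha\restr n\le\alpha_{s_{i+1}}$. By \eqref{slow} for the approximation
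$(\alpha_{s_i})$, we have $2^{-i}<\alpha-\alpha_{s_{i+1}}<2^{-n}$, so $n<i$. Since
$\alpha_{s_i}\restr n\ne\alpha_{s_{i+1}}\restr n$, it follows from \eqref{sync} that
$\beta_{s_i}\restr h(n)\ne\beta_{s_{i+1}}\restr h(n)$. Thus the interval
$(\beta_{s_i},\beta_{s_{i+1}}]$ contains a point of $G_n$. It also contains $\beta_{s(n)}$,
so
\[
d_n(\beta_{s(n)})\le\beta_{s_{i+1}}-\beta_{s_i}.
\]
Now \eqref{series} follows from Lemma \ref{jumps}, applied to $(\alpha_{s_i})$ and
$(\beta_{s_i})$.
\end{proof}

Lemmas \ref{suff} and \ref{nec} together give Theorem \ref{main}.

\subsection{Computable functions as bounds on the redundancy}\label{seccomp}
In the applications we choose a convenient transfer map and evaluate \eqref{seriesF}.

\begin{proof}[Proof of Corollary \ref{third}]
By \eqref{star} we may assume that $n+g(n)$ is nondecreasing. The terms of \eqref{series} are
at most $2^{-g(n)}$, so (a) implies (b), as was already shown in \cite{BL}. Clearly (b)
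implies (c) and (d).

For the converses, let $\alpha$ be an omega number, and let $\beta=\alpha\pm1/3$ and
$\beta_s=\alpha_s\pm1/3$. Then $F(x)=x\pm1/3$ is a transfer map. Since
$2^{n+g(n)}(\alpha\restr n)$ is an integer, and $\|2^k/3\|=1/3$ for all $k\in\Nat$, the
series \eqref{seriesF} is
\[
\frac13\sum_{n:\ \alpha(n)=1}2^{-g(n)} .
\]
If (a) fails then this diverges by Lemma \ref{thin}, so (c) and (d) both fail.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hier}]
Assume (b), and compare the series \eqref{series} for $f$ with that for $g$. If
$f(n)\ge g(n)$ then $2^{-n-g(n)}\Int\subseteq2^{-n-f(n)}\Int$, so the $n$th term for $f$ is
at most the $n$th term for $g$. If $f(n)<g(n)$, the $n$th term for $f$ is at most
$2^{-f(n)}$. So convergence for $g$ implies convergence for $f$, and (a) follows from
Theorem \ref{main}.

Now assume that (b) fails. We may take $\alpha\in(0,1)$, with an approximation $(\alpha_s)$
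consisting of dyadic rationals in $(0,1)$. Let $e(n)=\min\{g(n),f(n)+1\}$, and for
$x\in[0,1)$ let
\[
H(x)=\sum_{k\geq 1}x(k)\,2^{-k-e(k)},\qquad F(x)=2x+H(x),
\]
where dyadic rationals have their terminating expansions. Since $k+e(k)$ is strictly
increasing, $H$ is nondecreasing. It is also continuous at irrational points. Hence
$H(\alpha)=\lim_sH(\alpha_s)$ is left-c.e., and $\beta=F(\alpha)$ is an omega number. The
rationals $\beta_s=F(\alpha_s)$ form an approximation to $\beta$, and $F$ is a transfer map.

Suppose that $\alpha(n)=1$. The sum defining $F(\alpha\restr n)$ has the term $2^{-n-e(n)}$,
and all of its other terms, including $2(\alpha\restr n)$, are even multiples of this number.
So $F(\alpha\restr n)$ is an odd multiple of $2^{-n-e(n)}$. As $e\le g$, every term of
\eqref{seriesF} for $g$ vanishes, and $\beta$ computes $\alpha$ with redundancy $g$. If also
$f(n)<g(n)$, then $e(n)=f(n)+1$, and the $n$th term of \eqref{seriesF} for $f$ equals
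$2^{-f(n)-1}$. By Lemma \ref{thin} the series for $f$ diverges. So $\beta$ does not compute
$\alpha$ with redundancy $f$.
\end{proof}

\subsection{Constant redundancy}\label{secconst}
When $g$ is constant, the weights in \eqref{series} must tend to zero. This determines first
the slope and then the intercept of the transfer map at $\alpha$.

\begin{proof}[Proof of Theorem \ref{rigid}]
If $\beta=m2^{-c}\alpha+b$, use the transfer map $F(x)=m2^{-c}x+b$. For all large $n$ we have
$F(\alpha\restr n)\in2^{-n-c}\Int$, so \eqref{seriesF} holds.

Conversely, suppose that $\beta$ computes $\alpha$ with redundancy $c$. Fix approximations,
and let $F$ be the piecewise linear function through all the points $(\alpha_s,\beta_s)$. Let
$\lambda$ be as in Lemma \ref{limit}, and put $b=\beta-\lambda\alpha$. For
$x\in[\alpha_s,\alpha_{s+1}]$, the ratio $(\beta-F(x))/(\alpha-x)$ lies between its values at
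the two endpoints. So it tends to $\lambda$ as $x$ increases to $\alpha$, which gives
\begin{equation}\label{affine}
F(\alpha\restr n)=\lambda\cdot(\alpha\restr n)+b+o(2^{-n})\qquad\text{as }n\to\infty .
\end{equation}
Put $X_n=2^{n+c}\big(\lambda\cdot(\alpha\restr n)+b\big)$. The terms of \eqref{seriesF} tend
to zero, so \eqref{affine} shows that $\|X_n\|\to0$ along the $n$ with $\alpha(n)=1$.

There are infinitely many $n$ with $\alpha(n)=\alpha(n+1)=1$. For these we have
$X_{n+1}-2X_n=2^c\lambda$, and so $\|2^c\lambda\|\le\|X_{n+1}\|+2\|X_n\|\to0$. Hence
$m=2^c\lambda$ is a positive integer. It follows that $\|X_n\|=\|2^{n+c}b\|$, so
\begin{equation}\label{bsmall}
\|2^{n+c}b\|\to0\quad\text{along the $n$ with $\alpha(n)=1$.}
\end{equation}

Suppose that $b$ is not a dyadic rational. Since $\|2y\|=2\|y\|$ whenever $\|y\|<1/4$, there
are infinitely many $n$ with $\|2^{n+c}b\|\ge1/4$. We can recognise these positions in
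advance. Indeed, for large $n$ the rational
\[
Y_n=\big\|2^{n+c}F\big(\alpha\restr(n-1)\big)\big\|
\]
is computable from $\alpha\restr(n-1)$, and $Y_n=\|2^{n+c}b\|+o(1)$ by \eqref{affine}.
Consider the algorithm which, on $\alpha\restr(n-1)$, names the string $11$ if $n$ is large
and $Y_n>1/8$, and passes otherwise. It names a string infinitely often. By \eqref{bsmall},
on almost all of these occasions $\alpha(n)=0$. This contradicts Lemma \ref{predict}, so $b$
is dyadic.
\end{proof}

If $\alpha$ and $\beta$ compute each other with constant redundancy, then $\beta=a\alpha+b$
and $\alpha=a'\beta+b'$ with dyadic coefficients and $a,a'>0$. As $\alpha$ is irrational,
$aa'=1$, so $a$ is an integer power of 2. This justifies the remark after
Theorem \ref{rigid}.

\subsection{Arbitrary functions as bounds on the redundancy}\label{secruns}
Theorem \ref{runs} follows from the next two lemmas. They show that $r_\alpha$ is optimal at
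every argument, up to an additive constant, and that $\alpha+1/3$ is a worst oracle for
$\alpha$ among the omega numbers.

\begin{lem}[Runs are sufficient]
If $\alpha,\beta$ are omega numbers, then $\beta$ computes $\alpha$ with redundancy
$r_\alpha+O(1)$.
\end{lem}
\begin{proof}
Fix approximations. By Lemma \ref{limit} there is $c\in\Nat$ with
$\alpha-\alpha_s\le2^c(\beta-\beta_s)$ for all $s$. On input $n$, do the following for
$m=n,n+1,\dots$ in turn. Read $\beta\restr m$ and find $s$ with $\beta_s\ge\beta\restr m$, so
that $\alpha\in(\alpha_s,\alpha_s+2^{c-m})$. If this interval contains no multiple of
$2^{-n}$, output $\alpha_s\restr n$ and halt. The output is correct. The procedure halts at
the latest when $2^{c-m}\le2^{-n}\|2^n\alpha\|$, which holds for $m=n+r_\alpha(n)+c$.
\end{proof}

\begin{lem}[Runs are necessary]
Let $\alpha$ be \ml random and let $g:\Nat\to\Nat$ be any function. If $\alpha+1/3$ computes
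$\alpha$ with redundancy $g$, then $r_\alpha(n)\le g(n)+2$ for almost all $n$.
\end{lem}
\begin{proof}
Let $\beta=\alpha+1/3$ and let $\Phi$ be the machine. We describe an algorithm with input
$\beta\restr m$. The interval $I_m=[\beta\restr m,\ \beta\restr m+2^{-m})$ contains exactly
one point $z$ of $2^{-m}\Int+1/3$, which lies one third or two thirds of the way along it.
For each $n\le m$, run $\Phi$ on input $n$ until it halts or asks for a bit beyond
$\beta\restr m$. On prefixes of $\beta$, one of these events must occur. Suppose that $\Phi$
halts for some $n\le m$ with $z-1/3\in2^{-n}\Int$. Its output $\alpha\restr n$ tells us
whether $\alpha\ge z-1/3$, that is, whether $\beta\ge z$. Name $00$ if $\beta\ge z$, and name
$11$ if $\beta<z$. If there is no such $n$, pass.

The named string is never $\beta(m+1)\beta(m+2)$. By Lemma \ref{predict}, the algorithm
passes for almost all $m$. Now let $m=n+g(n)$, and suppose that $\|2^n\alpha\|<2^{-g(n)}/3$.
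Then there is $p\in2^{-n}\Int$ with $|\beta-(p+1/3)|<2^{-m}/3$. The point $p+1/3$ is at
distance at least $2^{-m}/3$ from every multiple of $2^{-m}$, so it lies in $I_m$ and equals
$z$. Since $\Phi$ halts on $n$ using only $\beta\restr m$, the algorithm does not pass at
$m$. Hence $\|2^n\alpha\|\ge2^{-g(n)}/3$ for almost all $n$, as required.
\end{proof}

\subsection{Computing two omega numbers from one oracle}\label{secpair}
For Theorem \ref{pair} we use a sparse computable real, much as in \cite{BL}. It makes two
carries occur in quick succession, and a common oracle has to report each of them separately.

\begin{proof}[Proof of Theorem \ref{pair}]
For large $k$ let
\[
t_k=4k\lceil\log k\rceil,\qquad c_k=\lfloor\log\log\log k\rfloor,\qquad
n_k=t_k-\lceil\log t_k\rceil-c_k .
\]
Since $t_k-t_{k-1}\ge4\log k$, we can fix $k_0$ such that $t_{k-1}<n_k<t_k-2$ for all
$k>k_0$. Let $\delta=\sum_{k\ge k_0}2^{-t_k}$. Given an omega number $\alpha$, let
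$\alpha'=\alpha+\delta$.

The blocks of positions $(n_k,t_k]$ are disjoint. The series $\sum_k2^{n_k-t_k}$ diverges, by
comparison with $\sum_k1/(k\log k\log\log k)$. So for each $j$, the reals which have a 1 in
every block after the $j$th form a null $\Pi^0_1$ class. Hence there are infinitely many $k$
such that all bits of $\alpha$ in $(n_k,t_k]$ are 0. For such $k$, put $p=\alpha\restr n_k$
and $q=p+\delta\restr t_{k-1}$. Both are multiples of $2^{-n_k}$. Since
$0<\alpha-p<2^{-t_k}$ and $2^{-t_k}<\delta-\delta\restr t_{k-1}<2\cdot2^{-t_k}$, we have
\begin{equation}\label{close}
0<2(\alpha-p)<\alpha'-q<3\cdot2^{-t_k}.
\end{equation}

Suppose that a \lce real $\gamma$ computes both $\alpha$ and $\alpha'$ with use
$h(n)=n+\lceil\log n\rceil+c$. Then $\gamma$ is irrational. As in \eqref{sync}, we can choose
approximations such that at each stage $s$, and for all $n\le s$, the two reductions map
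$\gamma_s\restr h(n)$ to $\alpha_s\restr n$ and $\alpha'_s\restr n$ respectively. Moreover
\begin{equation}\label{one}
\lim_s\frac{\alpha'-\alpha'_s}{\alpha-\alpha_s}=1 .
\end{equation}
Indeed, by Lemma \ref{limit} we may evaluate this limit with $\alpha_s+\delta_s$ in place of
$\alpha'_s$, where $(\delta_s)$ is an approximation with $\delta-\delta_s<4^{-s}$, and then
\eqref{slow} applies.

Let $s$ be the last stage with $\alpha'_s<q$, and let $t$ be the last stage with
$\alpha_t<p$. By \eqref{slow} and \eqref{one}, as $k\to\infty$,
\[
\alpha-\alpha_s=(1+o(1))(\alpha'-q)\qquad\text{and}\qquad
\alpha-\alpha_t=(1+o(1))(\alpha-p).
\]
For large $k$, \eqref{close} now gives $s<t$ and $\alpha-\alpha_s<2^{2-t_k}$. The latter
implies $s>t_k-2>n_k$, by \eqref{slow}. The first $n_k$ bits of the approximation to
$\alpha'$ change at stage $s+1$, and those of the approximation to $\alpha$ change at stage
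$t+1$. So the first $h(n_k)$ bits of the approximation to $\gamma$ change at both stages, and
\[
\gamma-\gamma_s>2^{-h(n_k)}\ge2^{c_k-c-t_k}>2^{c_k-c-2}(\alpha-\alpha_s).
\]
Thus $(\gamma-\gamma_s)/(\alpha-\alpha_s)$ is unbounded. This contradicts Lemma \ref{limit}
for the omega numbers $\alpha$ and $\alpha+\gamma$.
\end{proof}

\section{Concluding remarks}
Theorem \ref{main} characterises the computations between omega numbers with any computable
redundancy, and Theorem \ref{runs} gives the worst case over all oracles for each omega
number, with no restriction on the bound. Our arguments depend on the randomness of the real
being computed, so they do not replace the constructions of \cite{BFL,FM} for general \lce
reals.

We have proved Theorem \ref{pair} only for redundancy $\log n+O(1)$. Its proof needs disjoint
blocks of length about $g$, and this is more demanding than the divergence of
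$\sum_n2^{-g(n)}$. We do not know whether, for every computable nondecreasing $g$ with
divergent sum, there are two omega numbers such that no \lce real computes both with
redundancy $g$.

\end{document}
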